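\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{The Pond Dilemma with General Traits, Preferences and Team Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how workers sort into teams when they differ in skill and in their concern for relative pay. Gola (2024) solves the problem for pairs with linear preferences, assuming common rankings and an exchangeable copula. I remove all four restrictions. An equilibrium exists, and equilibrium sortings are characterised by a quantile rule and one differential equation per skill. Under transferable utility, the output of each worker's team is unique for every team size. Under arbitrary single-crossing preferences and a trait density bounded above and away from zero, the equilibrium is unique if teams have two members. This fails for every larger team size: one economy with additive production and uniform traits has a unique equilibrium for pairs and a continuum of equilibria for teams of three or more. Uniqueness for pairs can also fail when the density vanishes on a null set.
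\end{abstract}

\section{Introduction}

Joining abler colleagues tends to raise a worker's pay and lower her standing. People weigh these effects differently, so who works with whom depends on preferences as well as skills (Frank, 1984). Predictions about wages and inequality in such a market require a description of equilibrium sorting, and an assurance that there is only one.

The most general description I know of is Theorem 2 in Gola (2024). In that model, teams have two members and utility is linear in the two wages. Two further assumptions are imposed. A single index of skill and preference must rank workers by their gain from every improvement in the co-worker's skill (\emph{common rankings}), and the copula of skill and this index must be \emph{exchangeable}. Sorting is then positive and assortative between a worker's skill and her co-worker's index. The assumptions are verified for binary skills, for additive production with an exchangeable copula, and for multiplicative production with log-elliptical traits.

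In this paper, I make neither assumption. Teams have any size $n\ge 2$, production is any smooth, symmetric and strictly increasing function, and utility may be non-linear, subject to single crossing. In particular, the model need not have a transferable utility representation.

There are three main results. First, I give necessary and sufficient conditions for equilibrium sorting in this general model (Theorem \ref{th:sort}). With linear preferences, equilibria solve a concave programme in skills alone, and each worker's team output is unique. For pairs, existence and uniqueness need no bounded supports and no moments (Theorem \ref{th:tu}).

Second, for pairs, uniqueness survives the loss of transferability. If traits have a density on a rectangle that is bounded above and away from zero, there is exactly one equilibrium, and it is pure. With an arbitrary distribution of skills, multiplicity requires part of the market to split into two sides (Theorem \ref{th:pairs}).

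Third, I show where these conclusions stop. For every $n\ge3$, uniqueness fails in a smooth economy with additive production and uniform traits (Theorem \ref{th:teams}). For pairs, the lower bound on the density cannot be weakened to full support (Proposition \ref{pr:spiral}). Finally, my characterisation is not a closed form, and a formula like Gola's is not available in general: under additive production, a sorting rule that depends only on ranks exists if and only if the copula is exchangeable (Proposition \ref{pr:rank}).

Section \ref{s:lit} reviews earlier work and Section \ref{s:model} sets up the model. Section \ref{s:char} contains the positive results, Section \ref{s:limits} the negative ones, and Section \ref{s:end} the open questions. Proofs not given in the text are in Appendix \ref{s:app}.

\section{Related Literature}\label{s:lit}

\paragraph{Sorting with Relative Concerns}
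The problem goes back to Frank (1984); see also Fershtman, Hvide and Weiss (2006) and Langtry (2023). The model extended here, and its transferable utility representation in the linear case, are due to Gola (2024).\footnote{Numbering refers to the October 2024 version. The abstract of the published version (Gola, 2025) likewise announces a characterisation for three classes of specifications.}

\paragraph{Multidimensional Sorting}
For pairs with transferable utility and absolutely continuous traits, uniqueness and purity can be deduced from the twist condition of optimal transport (Levin, 1999; Chiappori, McCann and Nesheim, 2010). Symmetric transport problems are studied by Ghoussoub and Moameni (2014). Theorem \ref{th:tu} uses standard tools from this literature, but allows any skill distribution and any team size. My offer curves are those of Rosen's (1974) hedonic model. Teams that mix different skills at a fixed average, which I use in Theorem \ref{th:teams}, appear under transferable utility in Boerma, Tsyvinski and Zimin (2021) and Kolotilin and Wolitzky (2026).

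\paragraph{Imperfectly Transferable Utility}
Existence in large markets is well understood (Kaneko and Wooders, 1986; N\"oldeke and Samuelson, 2018; Carmona and Laohakunakorn, 2024; Greinecker and Vocke, 2026), and I prove it only for completeness. The closest uniqueness result I know of is Rankin (2020). In the language of two-sided matching, it says that two distinct equilibrium payoff functions cannot meet, provided both are $C^{1,1}$. Here the market is one-sided, skills may have atoms, and no smoothness of payoffs is assumed. The proof of Theorem \ref{th:pairs} borrows two ideas: the decomposition lemma of Demange and Gale (1985) and the logarithmic estimate of Moser (1961).

\section{Model}\label{s:model}

A worker's type is $x=(s,\theta)\in X=S\times\Theta$, where $s$ is skill and $\theta$ is the strength of relative concerns. The set $S\subset\R$ is compact, with convex hull $\bar S$, and $\Theta=[\underline\theta,\bar\theta]$. Types have distribution $H$. The skill marginal $\nu$ has support $S$. The distribution function $G_s$ of $\theta$ given $s$ is absolutely continuous and strictly increasing on $\Theta$.

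Teams have $n\geq2$ members. A team with skills $\bs=(s_1,\dots,s_n)$ produces $f=F(\bs)$, where $F$ is symmetric and $C^2$ on $\bar S^n$, with strictly positive partial derivatives and range $\cF=[\underline f,\bar f]$. Member $i$ is paid $f/n+d_i$. I call $d_i$ her \emph{premium}; a team's premia sum to zero. Outside options do not bind.

\subsection{Imperfectly Transferable Utility}

Utility is a $C^2$ function $V(f,d;x)$ on $\cF\times\R\times\bar S\times\Theta$. It satisfies $V_d>0$, and $V(f,\cdot\,;x)$ maps $\R$ onto $\R$. Workers with stronger relative concerns will give up less premium for more output:
\begin{equation}\label{eq:sc}
M\equiv V_f/V_d\quad\text{satisfies}\quad M_\theta<0 .
\end{equation}
Gola's utility is $w+\theta(w-w')$, where $w$ is own wage and $w'$ is the co-worker's wage. For $n>2$, let $w'$ be the co-workers' mean wage. If $\underline\theta>-(n-1)/n$, rescaling gives the \emph{linear} case
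\begin{equation}\label{eq:lin}
V=d+a(\theta)f,\qquad a(\theta)=\frac{n-1}{n(n-1+n\theta)} .
\end{equation}

\subsection{The Competitive Equilibrium}

Let $D(f,u;x)$ be the premium that gives type $x$ utility $u$ at output $f$, so that $V(f,D;x)=u$. Then $D$ is $C^2$, $D_u>0$ and $D_f=-M(f,D;x)$. Given a payoff function $u:X\to\R$, the \emph{deficit} of a team $\bx=(x_1,\dots,x_n)$ is
\[
\Sigma_u(\bx)\equiv\sum_{i=1}^n D\big(F(\bs),u(x_i);x_i\big).
\]
A team is \emph{tight} if its deficit is zero. A \emph{sorting} is a symmetric probability measure $\pi$ on $X^n$ with marginals $H$. For $n=2$, it is \emph{pure} if it is concentrated on the graph of a map $\mu$. In that case $\mu$ preserves $H$ and $\mu\circ\mu=\id$ almost everywhere.

\begin{defi}\label{df:eq}
An equilibrium is a sorting $\pi$ and a payoff function $u$ such that $\Sigma_u\ge0$ on $X^n$, $\pi$-almost every team is tight, and every type belongs to some tight team.
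\end{defi}

For pure sortings of pairs, this is Gola's definition, up to null sets.

\subsection{Assumptions}

The characterisation needs nothing further. Each uniqueness result uses some of the following conditions.

\begin{ass}[Transferability]\label{as:tu}
$V(f,d;x)=d+B(f;x)$ for some function $B$.
\end{ass}

\begin{ass}[Dispersed Preferences]\label{as:g}
There are constants $0<\underline g\le\bar g$ such that every $G_s$ has a density with values in $[\underline g,\bar g]$.
\end{ass}

\begin{ass}[Dispersed Skills]\label{as:nu}
$S$ is a non-degenerate interval, and $\nu$ is bounded below by a positive multiple of Lebesgue measure on $S$.
\end{ass}

Assumptions \ref{as:g} and \ref{as:nu} hold whenever $H$ has a continuous and strictly positive density on a rectangle. They restrict neither production nor preferences, and impose no symmetry on $H$.

\section{Characterising the Equilibrium}\label{s:char}

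\subsection{Equilibrium Sorting}

The \emph{composition} $\gamma$ of a sorting is the distribution of $\bs$ that it induces. Define
\begin{equation}\label{eq:q}
\Gamma_s(f)\equiv\gamma\big(F(\bs)>f\mid s_1=s\big),\qquad
f_\gamma(s,\theta)\equiv\min\{f\in\cF:\Gamma_s(f)\le G_s(\theta)\}.
\end{equation}
The rule $f_\gamma$ takes the jobs that $\gamma$ provides for skill $s$ and gives those in the most productive teams to the workers with the weakest relative concerns.

Given a payoff function $u$, define the indifference curve of type $x$, the \emph{offer curve} of skill $s$, and the set on which they touch:
\[
I_x(f)\equiv D(f,u(x);x),\qquad m_s(f)\equiv\min_{\theta}I_{s,\theta}(f),\qquad
\cC_s\equiv\{(\theta,f)\in\Theta\times\cF:I_{s,\theta}(f)=m_s(f)\}.
\]

\begin{lem}\label{lm:offer}
Let $(\pi,u)$ be an equilibrium.

(i) The function $u$ is bounded and Lipschitz, with constants that do not depend on $H$, and
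\begin{equation}\label{eq:max}
u(x_1)=\max_{x_2,\dots,x_n}V\Big(F(\bs),-\sum_{i\ge2}D(F(\bs),u(x_i);x_i);\,x_1\Big).
\end{equation}

(ii) $\sum_i m_{s_i}(F(\bs))\ge0$ for all $\bs$. In a tight team, equality holds and $(\theta_i,F(\bs))\in\cC_{s_i}$ for all $i$.

(iii) If $(\theta,f),(\theta',f')\in\cC_s$ and $\theta<\theta'$, then $f\ge f'$. The set $\cC_s$ is compact and contains $(\underline\theta,\bar f)$ and $(\bar\theta,\underline f)$. Its sections at fixed $\theta$ and at fixed $f$ are non-empty intervals, all but countably many of them singletons. Denote their largest elements by $f^*(s,\theta)$ and $\vartheta_s(f)$.

(iv) Almost every worker is in a team with output $f^*(x)$ and receives the premium $m_s(f^*(x))$. For $\nu$-almost every $s$ and almost every $f$,
\[
\Gamma_s(f)=G_s(\vartheta_s(f)),\qquad m_s'(f)=-M\big(f,m_s(f);s,\vartheta_s(f)\big).
\]
\end{lem}

Thus payoffs determine team output and wages. For pairs they also determine the co-worker's skill $t$, through $F(s,t)=f^*(x)$.

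\begin{theo}[Equilibrium Sorting]\label{th:sort}
An equilibrium exists. A sorting $\pi$ with composition $\gamma$ is an equilibrium sorting if and only if

(a) $F(\bs)=f_\gamma(x_1)$ for $\pi$-almost every team; and

(b) there is a continuous function $m:S\times\cF\to\R$ such that, for $\nu$-almost every $s$, $m_s$ is a Lipschitz solution of
\begin{equation}\label{eq:ode}
m_s'(f)=-M\big(f,m_s(f);s,G_s^{-1}(\Gamma_s(f))\big)\quad\text{for almost every }f,
\end{equation}
and
\begin{equation}\label{eq:nb}
\sum_{i=1}^n m_{s_i}(F(\bs))\ge0\ \text{ on }S^n,\quad\text{with equality $\gamma$-almost everywhere.}
\end{equation}
In that case, $\pi$ is supported by the payoffs and wages
\[
u(x)=\max_{f\in\cF}V(f,m_s(f);x),\qquad w(x)=f_\gamma(x)/n+m_s(f_\gamma(x)).
\]
If $n=2$ and $\nu$ has no atoms, every equilibrium sorting is pure and is determined by the payoff function.
\end{theo}

\begin{proof}
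Existence is shown in the Appendix.

\emph{Necessity.} By Lemma \ref{lm:offer}, the team output of skill-$s$ workers is a non-increasing function of $\theta$ with survival function $\Gamma_s$. Since $G_s(\theta)$ is uniformly distributed, this function equals $f_\gamma(s,\cdot)$ almost everywhere, which is (a). The offer curves satisfy (b) by parts (ii) and (iv) of the lemma.

\emph{Sufficiency.} By \eqref{eq:ode},
\[
\frac{\mathrm d}{\mathrm df}V(f,m_s(f);x)=V_d\cdot\Big[M(f,m_s(f);s,\theta)-M\big(f,m_s(f);s,G_s^{-1}(\Gamma_s(f))\big)\Big].
\]
By \eqref{eq:sc}, this has the sign of $\Gamma_s(f)-G_s(\theta)$. Hence $f_\gamma(x)$ maximises $V(f,m_s(f);x)$.

Define $u$ as in the statement. It is continuous, and $D(f,u(x);x)\ge m_s(f)$, with equality at any maximiser. By \eqref{eq:nb} and (a), $\Sigma_u\ge0$ and almost every team is tight. By continuity, every team in the support of $\pi$ is tight. That support is compact and so projects onto the support of $H$, which is $X$.

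\emph{Purity.} Use \eqref{eq:max} to extend $u$ to $\bar S\times\Theta$. The functions being maximised have uniformly bounded second derivatives in $s$, so $u(s,\theta)+Cs^2$ is convex in $s$ for large $C$. For each $\theta$, the derivative $u_s$ therefore exists outside a countable set of skills. As $\nu$ has no atoms and $H\ll\nu\otimes\mathrm{Leb}$, for $H$-almost every $x$ the skill is interior to $\bar S$, $u_s(x)$ exists, and the section of $\cC_s$ at $\theta$ is a singleton.

All tight pairs $(x,x')$ containing such an $x$ have the same output $f$, the same premium $d$ for $x$, and the same co-worker's skill $t$. Writing $x'=(t,\theta')$, the envelope condition for \eqref{eq:max} is
\[
u_s(x)=V_s(f,d;x)+F_1(s,t)\,V_d(f,d;x)\big[M(f,d;x)+M(f,-d;t,\theta')\big].
\]
By \eqref{eq:sc}, this determines $\theta'$.
\end{proof}

For pairs, (a) says that the co-worker's skill is the $(1-G_s(\theta))$-quantile of $\gamma(\cdot\mid s)$. Gola's formula is the case in which $\gamma$ has the copula of skill and his index. His exchangeability assumption is what makes that particular $\gamma$ symmetric.

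\subsection{Uniqueness under Transferable Utility}

\begin{theo}[Transferable Utility]\label{th:tu}
(i) Let $n\ge2$ and let Assumption \ref{as:tu} hold. A sorting is an equilibrium sorting if and only if it maximises the expectation of $\Pi(\bx)\equiv\sum_iB(F(\bs);x_i)$. Almost every worker's team output is the same in any two equilibria. If $S$ is an interval, payoffs and wages are unique as well. In the linear case, the equilibrium compositions are exactly the maximisers of the concave functional
\begin{equation}\label{eq:conc}
\gamma\mapsto\int_S\int_{\cF}\int_0^{\Gamma_s(f)}a\big(G_s^{-1}(p)\big)\dd p\dd f\dd\nu(s)
\end{equation}
over symmetric distributions on $S^n$ with marginals $\nu$.

(ii) Let $n=2$ and let utility be linear. Allow $S\subset\R$ and $\Theta\subset(-1/2,\infty)$ to be any closed sets or intervals. Assume only that $F$ is symmetric, continuous and strictly increasing, and that no $G_s$ has atoms. Impose Definition \ref{df:eq}, with measurable $u$, on a set of types of full measure. Then an equilibrium exists. In all equilibria, the co-worker's skill is almost everywhere the same function of $(s,\theta)$, non-increasing in $\theta$.
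\end{theo}

Thus common rankings and exchangeability play no role in existence or uniqueness. They are needed only to write the solution down explicitly.

\subsection{Uniqueness for Pairs}

Without Assumption \ref{as:tu}, there is in general no planner's problem to appeal to. For pairs, none is needed.

\begin{theo}[Pairs]\label{th:pairs}
Let $n=2$ and let Assumption \ref{as:g} hold.

(i) Suppose that two equilibria have different payoff functions. Then there are disjoint sets of skills $S_+$ and $S_-$, of equal and positive mass, such that in both equilibria almost every worker with skill in one set has a co-worker with skill in the other. Almost every remaining worker has the same payoff, wage and co-worker's skill in both equilibria.

(ii) If Assumption \ref{as:nu} also holds, then payoffs, wages and co-workers' skills are unique. If in addition $\nu$ has no atoms, there is exactly one equilibrium, and it is pure.
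\end{theo}

The exception in (i) does occur. With two equally common skills and no same-skill teams, wages depend on bargaining power, as Gola (2024) observes. Part (i) rules out multiplicity whenever some equilibrium has a positive share of each skill in same-skill teams. It also does so when $S$ is finite and no two disjoint non-empty sets of skills have equal mass, which is true for generic $\nu$.

The proof compares two equilibria through the changes $e_1,e_2$ in the offer curves of the two members of a team. If $e_1+e_2\le0$, then $\phi(e_1)+\phi(e_2)\le0$ for \emph{every} odd increasing function $\phi$. Choosing $\phi$ very steep near zero focuses attention on workers whose payoffs barely change. For them, income effects are too small to offset single crossing.

\section{The Limits of Uniqueness and of Closed Forms}\label{s:limits}

\subsection{Larger Teams}

With three members, the implication just used holds only for linear $\phi$. The conclusion fails too.

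\begin{theo}[Larger Teams]\label{th:teams}
Let $H$ be uniform on $[0,1]^2$ and let $F(\bs)=\frac1n\sum_is_i$. There is a $C^\infty$ utility function, satisfying the conditions of Section \ref{s:model} other than Assumption \ref{as:tu} and not depending on $n$, such that for every $n\ge3$ the economy has a continuum of equilibria. Any two of them assign different team output to a positive mass of workers.
\end{theo}

By Theorem \ref{th:pairs}, the same economy has exactly one equilibrium when $n=2$. Hence Assumptions \ref{as:g} and \ref{as:nu} guarantee unique team output for all preferences if and only if $n=2$.

\begin{rem}
The utility function in Theorem \ref{th:teams} depends on own skill, but multiplicity does not require this. Let $n=3$, with two equally common skills $l<h$. Let teams $lll$, $llh$, $lhh$, $hhh$ produce $0,10,11,12$. Take $V=g(d)+af$, where $a=1/\theta\in[0.1,6]$ and $g$ is smooth, odd and onto, with $g'>0$, $g(1)=3$, $g(2)=5$ and $g(4)=6$. Among low-skill workers, let the distribution function of $a$ equal $0.5,0.6,0.8,0.9$ at $0.3,0.5,1,2$. Among high-skill workers, let it equal $0.1,0.2,0.4,0.5$ at $1,2,3,5$.

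Offer premia $(-p,-p,2p)$ in $llh$ and $(-2p,p,p)$ in $lhh$. Low-skill workers switch teams at $a=g(p)/10$ and $a=g(2p)-g(p)$. High-skill workers switch at $a=g(2p)-g(p)$ and $a=g(p)$. For $p=1$, the shares of the two skills choosing $llh$ are $(0.4,0.2)$, and those choosing $lhh$ are $(0.1,0.2)$. For $p=2$, they are $(0.2,0.1)$ and $(0.2,0.4)$. Both values of $p$ clear the market, although both skills form same-skill teams.
\end{rem}

\subsection{Vanishing Densities}

Gola requires only full support and absolutely continuous conditional distributions. By Theorem \ref{th:tu}, that suffices for uniqueness under transferable utility. It does not suffice in general, even with additive production and an exchangeable copula.

\begin{prop}\label{pr:spiral}
Let $n=2$ and $F(s,t)=s+t$. There is an economy with two distinct pure equilibrium sortings in which $V$ is $C^\infty$, Assumption \ref{as:nu} holds, the copula of $(s,-\theta)$ is exchangeable, and $H$ has a continuous density on a square that vanishes only on two circles.
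\end{prop}

\subsection{Formulas in Ranks}

Under additive production, Gola's sorting depends only on ranks: co-workers swap their rank in skill and their rank in $-\theta$. To see when such a rule can exist, let $n=2$ and let $s$ and $v\equiv1-\theta$ be uniform on $[0,1]$. The marginal distributions are then absorbed into smooth functions $K$ and $A$ with positive derivatives, where $F(s,t)=K(s)+K(t)$ and $V=d+A(v)f$.

\begin{prop}\label{pr:rank}
There is a sorting that is an equilibrium sorting for all such $K$ and $A$ if and only if $(s,v)$ is exchangeable.
\end{prop}

\section{Concluding Remarks}\label{s:end}

Within each skill, workers with weaker relative concerns join more productive teams. This holds for all technologies, trait distributions, team sizes and single-crossing preferences covered by the model. Uniqueness has two separate sources: transferable utility, or teams of two together with dispersed traits. When utility is not transferable, it can fail if teams are larger or if the density vanishes.

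Two questions remain open. I do not know whether Theorem \ref{th:pairs} extends to unbounded traits, or exactly which preferences guarantee uniqueness when $n\geq3$.

\appendix
\section{Omitted Proofs and Derivations}\label{s:app}

\paragraph{Proof of Lemma \ref{lm:offer}}
(i) Choose $\underline u$ such that $D(f,\underline u;x)<0$ for all $(f,x)$. Then choose $\bar u$ such that
\[
D(f,\bar u;x)+(n-1)\min D(\cdot,\underline u;\cdot)>0\quad\text{for all }(f,x).
\]
A team of $n$ copies of $x$ has a non-negative deficit, so $u>\underline u$. Every type is in a tight team, so $u<\bar u$. Equation \eqref{eq:max} restates that deficits are non-negative and that $x_1$ is in a tight team. By compactness, the functions being maximised have uniformly bounded first and second derivatives in $x_1\in\bar S\times\Theta$. Hence $u$ is Lipschitz.

(ii) Minimise $\Sigma_u(\bx)\ge0$ over $\theta_1,\dots,\theta_n$. The second claim follows from $I_{x_i}\ge m_{s_i}$.

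(iii) Let $\theta<\theta'$. By \eqref{eq:sc} and $D_f=-M$, the function $I_{s,\theta}-I_{s,\theta'}$ has a strictly negative derivative at each of its zeros. Once non-positive, it is therefore strictly negative thereafter. It is non-positive at $f$ and non-negative at $f'$, so $f'\le f$.

The set $\cC_s$ is closed. It projects onto $\cF$ by the definition of $m_s$, and onto $\Theta$ by (ii). Monotonicity and these two projections imply that it contains both corners and that its sections are intervals. Distinct sections have disjoint interiors, so only countably many are non-degenerate.

(iv) The first claim follows from (ii), (iii) and the continuity of $G_s$. Suppose that the section at $f$ is a singleton. Then $f^*(s,\theta)>f$ for $\theta<\vartheta_s(f)$ and $f^*(s,\theta)<f$ for $\theta>\vartheta_s(f)$, which gives the formula for $\Gamma_s$. Finally, $m_s$ is Lipschitz and is touched from above at $f$ by $I_{s,\vartheta_s(f)}$, which gives its derivative.\qed

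\paragraph{Existence in Theorem \ref{th:sort}}
Take distributions $H_k$ with finite supports $X_k\subset X$ that converge weakly to $H$. Consider payoffs $u:X_k\to[\underline u,\bar u]$ and symmetric weights $\pi:X_k^n\to[0,2]$, with first marginal $\pi_1$. By Kakutani's theorem, there is a pair in which $\pi$ minimises $\sum_{\bx}\pi(\bx)\Sigma_u(\bx)$ and $u$ maximises $\sum_xu(x)(\pi_1(x)-H_k(x))$.

If $\pi_1(x)>H_k(x)$, then $u(x)=\bar u$. Every team containing $x$ then has a positive deficit, so $\pi_1(x)=0$, a contradiction. If $\pi_1(x)<H_k(x)$, then $u(x)=\underline u$. The team $(x,\dots,x)$ then has a negative deficit, so $\pi_1(x)\ge2$, again a contradiction. Thus $\pi_1=H_k$. No weight equals $2$, so no deficit is negative. Teams with positive weight are tight. This gives an equilibrium $(\pi_k,u_k)$ on $X_k$.

By the proof of Lemma \ref{lm:offer}(i), formula \eqref{eq:max} extends the $u_k$ to uniformly bounded and uniformly Lipschitz functions on $X$. Along a subsequence, $u_k\to u$ uniformly and $\pi_k\to\pi$ weakly. Since $H$ has full support, every type is a limit of types in $X_k$, and so $\Sigma_u\ge0$. Moreover, $\int\Sigma_u\dd\pi=\lim\int\Sigma_{u_k}\dd\pi_k=0$. Hence every team in the support of $\pi$ is tight, and this support projects onto $X$.\qed

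\paragraph{Proof of Theorem \ref{th:tu}}
(i) Here $\Sigma_u(\bx)=\sum_iu(x_i)-\Pi(\bx)$. If $(\pi,u)$ is an equilibrium and $\pi'$ is any sorting, then
\[
\int\Pi\dd\pi-\int\Pi\dd\pi'=\int\Sigma_u\dd\pi'\ge0 .
\]
So $\pi$ is a maximiser, and every maximiser forms an equilibrium with the same $u$. Lemma \ref{lm:offer}(iv) gives uniqueness of team output.

Let $S$ be a non-degenerate interval and let $u^0,u^1$ be equilibrium payoffs. Every $x$ belongs to a team in the support of $\pi$, and that team is tight for both. At an interior point where both payoffs are differentiable, both gradients equal the gradient of $\Pi$ in $x$ at that team. The Lipschitz function $u^1-u^0$ is therefore constant. It sums to zero over such a team, so it vanishes. If $S$ is a singleton, \eqref{eq:nb} forces zero premia.

In the linear case, any sorting with composition $\gamma$ satisfies
\[
\frac1n\int\Pi\dd\pi=\underline f\int a\dd H+\int_S\int_{\cF}E_\pi\big[a(\theta_1)\mathbf 1\{F(\bs)>f\}\mid s_1=s\big]\dd f\dd\nu .
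\]
As $a$ is decreasing, the last term is at most \eqref{eq:conc}, with equality under condition (a) of Theorem \ref{th:sort}. Every symmetric $\gamma$ with marginals $\nu$ is the composition of a sorting that satisfies (a). Indeed, $(s,f_\gamma(x))$ under $H$ has the law of $(s_i,F(\bs))$ under $\gamma$. So one can draw $\bs$ from $\gamma$, and then draw each $\theta_i$ independently from the law of $\theta$ given $(s,f_\gamma(x))=(s_i,F(\bs))$. The functional is concave because $\Gamma_s(f)$ is linear in $\gamma$ and $a\circ G_s^{-1}$ is decreasing.

(ii) Existence follows the approximation argument of McCann (1995). Take finitely supported $H_k\to H$ and surplus-maximising couplings of $H_k$ with itself. They can be chosen symmetric, and their supports are $\Pi$-cyclically monotone. By tightness, a subsequence converges to a sorting $\pi$. Its support is symmetric and, by continuity of $\Pi$, cyclically monotone.

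For any such set there are lower semicontinuous $\varphi,\chi:X\to\R\cup\{+\infty\}$ with $\varphi(x)+\chi(x')\ge\Pi(x,x')$ everywhere and equality on the set (R\"uschendorf, 1996). By symmetry, $u=(\varphi+\chi)/2$ satisfies Definition \ref{df:eq} on the projection of the support.

Now take two equilibria and put $\delta=u^1-u^0$. The sum $\delta(x)+\delta(x')$ is non-negative $\pi^0$-almost everywhere and non-positive $\pi^1$-almost everywhere. The bounded function $\arctan\delta(x)+\arctan\delta(x')$ has the same sign as this sum, and the same integral under both sortings. So the sum vanishes under both, and $\pi^1$-almost every pair is tight for $u^0$.

Consider two $u^0$-tight pairs in which $(s,\theta)$ and $(s,\theta')$ have co-workers of skills $t$ and $t'$. Exchanging the co-workers cannot raise surplus, so
\[
\big(a(\theta)-a(\theta')\big)\big(F(s,t)-F(s,t')\big)\ge0 .
\]
Thus $\theta<\theta'$ implies $t\ge t'$. For each $s$, all but countably many $\theta$ therefore admit at most one co-worker's skill.\qed

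\paragraph{Proof of Theorem \ref{th:pairs}}
Let $(\pi^0,u^0)$ and $(\pi^1,u^1)$ be equilibria. Superscripts distinguish the objects of Lemma \ref{lm:offer}, with $f^i$ written for $f^*$. The letters $c$ and $C$ denote positive constants that may change from line to line and depend only on the primitives. Put
\[
\delta\equiv u^1-u^0,\qquad e_s\equiv m^1_s-m^0_s,\qquad E_x(f)\equiv I^1_x(f)-I^0_x(f)=\Lambda(x,f)\,\delta(x),
\]
where $\Lambda(x,f)=\int_0^1D_u(f,u^0(x)+\tau\delta(x);x)\dd\tau$ is Lipschitz and takes values in $[c,C]$. Since $I^i_x\ge m^i_s$, with equality on $\cC^i_s$,
\begin{equation}\label{eq:sand}
E_x(f)\ge e_s(f)\ \text{ if }(\theta,f)\in\cC^0_s,\qquad E_x(f)\le e_s(f)\ \text{ if }(\theta,f)\in\cC^1_s .
\end{equation}
For $\eps>0$, let $\phi(z)\equiv\int_0^z(|y|+\eps)^{-2}\dd y$. This function is odd, increasing, and concave on $\R_+$.

\emph{Step 1: within a skill, all workers gain, all lose, or none is affected.}
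Write $f=F(s,t)$. By Lemma \ref{lm:offer}(ii), $e_s(f)+e_t(f)$ is non-positive $\gamma^1$-almost everywhere and non-negative $\gamma^0$-almost everywhere. The same holds for $\phi(e_s(f))+\phi(e_t(f))$. By symmetry,
\[
\int\phi(e_s(f))\dd\gamma^1\le0\le\int\phi(e_s(f))\dd\gamma^0 .
\]
Conditioning on $s$ and integrating by parts in $f$ gives
\begin{equation}\label{eq:ibp}
\int_S\int_{\cF}\phi'(e_s)\,e_s'\,(\Gamma^1_s-\Gamma^0_s)\dd f\dd\nu\le0 .
\end{equation}
Let $\Delta=\vartheta^1_s(f)-\vartheta^0_s(f)$. By Lemma \ref{lm:offer}(iv), \eqref{eq:sc} and Assumption \ref{as:g}, at almost every $(s,f)$ there are $k,k'\in[c,C]$ with
\[
|e_s'-k\Delta|\le C|e_s|,\qquad \Gamma^1_s-\Gamma^0_s=k'\Delta .
\]
Hence $e_s'(\Gamma^1_s-\Gamma^0_s)\ge c(e_s')^2-Ce_s^2$, and \eqref{eq:ibp} yields
\[
\int_S\int_{\cF}\frac{(e_s')^2}{(|e_s|+\eps)^2}\dd f\dd\nu\le C\int_S\int_{\cF}\frac{e_s^2}{(|e_s|+\eps)^2}\dd f\dd\nu\le C .
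\]
By the Cauchy--Schwarz inequality and monotone convergence,
\[
Z(s)\equiv\sup_{\eps>0}\int_{\cF}\frac{|e_s'|}{|e_s|+\eps}\dd f\qquad\text{satisfies}\qquad\int_S Z\dd\nu\le C .
\]
The number $Z(s)$ bounds the total variation of $\ln(|e_s|+\eps)$ for every $\eps$. If it is finite, $e_s$ cannot take both a zero and a non-zero value.

Let $S_+$, $S_-$ and $S_0$ be the sets of skills for which $e_s$ is everywhere positive, everywhere negative and identically zero. Together they have full measure. By \eqref{eq:sand}, $\delta(s,\cdot)$ is respectively positive, negative and zero on them.

\emph{Step 2: winners work with losers.}
Put $q(x)\equiv E_x(f^0(x))$ and $r(x)\equiv E_x(f^1(x))$. Both have the sign of $\delta(x)$, and
\begin{equation}\label{eq:qr}
\begin{aligned}
q(x)+q(x')&=\Sigma_{u^1}(x,x')\ge0&&\pi^0\text{-almost everywhere},\\
r(x)+r(x')&=-\Sigma_{u^0}(x,x')\le0&&\pi^1\text{-almost everywhere}.
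\end{aligned}
\end{equation}
Under $\pi^0$, workers in $S_-$ therefore have co-workers in $S_+$, so $\nu(S_-)\le\nu(S_+)$. Under $\pi^1$, workers in $S_+$ have co-workers in $S_-$, so the reverse inequality holds. The masses are equal, and in both equilibria the two sets are matched only with each other. If both sets are null, then $\delta\equiv0$ by continuity. On $S_0$, the offer curves and the sets $\cC_s^i$ coincide. This proves (i).

\emph{Step 3: a bound on the change in output.} I claim that
\begin{equation}\label{eq:lens}
\int_{\{\delta\ne0\}}\frac{|f^1-f^0|}{|\delta|}\dd H\le C .
\end{equation}
Fix $s\in S_+\cup S_-$. Since $u^i(x)=\max_fV(f,m^i_s(f);x)$, for almost every $\theta$ we have $u^i_\theta=P(f^i,u^i;x)$, where $P(f,u;x)\equiv V_\theta(f,D(f,u;x);x)$. The function $P$ is $C^1$ and $P_f=V_dM_\theta<0$. Hence, for some $k(\theta)\in[c,C]$,
\begin{equation}\label{eq:dth}
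|\delta_\theta+k\,(f^1-f^0)|\le C|\delta| .
\end{equation}

Let $N$ be the projection of $\cC^0_s\cap\cC^1_s$ onto $\Theta$. It is closed and contains both ends of $\Theta$, and $f^0=f^1$ almost everywhere on it. For each $\alpha\in N$, pick $f_\alpha$ with $(\alpha,f_\alpha)\in\cC^0_s\cap\cC^1_s$. Then $f_\alpha$ is non-increasing in $\alpha$, and \eqref{eq:sand} gives $e_s(f_\alpha)=\Lambda(s,\alpha,f_\alpha)\,\delta(s,\alpha)$.

Let $(\alpha,\beta)$ be a component of $\Theta\setminus N$. For $\theta$ in it, the sections of $\cC^0_s$ and $\cC^1_s$ are disjoint intervals. Both sets are compact, so the order of these intervals is locally constant in $\theta$. Thus $f^1-f^0$ has one sign on $(\alpha,\beta)$. Dividing \eqref{eq:dth} by $|\delta|$, integrating, and using that $\ln\Lambda$ is Lipschitz, we get
\begin{align*}
c\int_\alpha^\beta\frac{|f^1-f^0|}{|\delta|}\dd\theta
&\le\Big|\ln\frac{\delta(s,\beta)}{\delta(s,\alpha)}\Big|+C(\beta-\alpha)\\
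&\le\Big|\ln\frac{e_s(f_\beta)}{e_s(f_\alpha)}\Big|+C(\beta-\alpha)+C(f_\alpha-f_\beta).
\end{align*}
The intervals $(f_\beta,f_\alpha)$ of different components are disjoint, so the right-hand sides sum to at most $Z(s)+C$. Multiplying by $\bar g$ and integrating over $s$ proves \eqref{eq:lens}.

\emph{Step 4: old teams are nearly tight at the new payoffs.}
Define the lower semicontinuous function
\[
\sigma(x)\equiv\min\{\Sigma_{u^1}(x,x'):\Sigma_{u^0}(x,x')=0\}\ge0 .
\]
Where $\delta\neq0$, the numbers $q$ and $r$ have the same sign, are at least $c|\delta|$ in absolute value, and differ by at most $C|\delta||f^1-f^0|$. So $|\phi(q)-\phi(r)|\le C|f^1-f^0|/|\delta|$ there. Elsewhere, $q=r=0$. By \eqref{eq:qr}, $\int\phi(r)\dd H\le0$. Hence \eqref{eq:lens} gives, uniformly in $\eps$,
\[
\int\big[\phi(q(x))+\phi(q(x'))\big]\dd\pi^0=2\int\phi(q)\dd H\le C .
\]
The integrand is non-negative. Where $\delta(x)>0$, Step 2 gives $0<-q(x')\le q(x)$. By concavity, the integrand is then at least $\phi'(q(x))\,\Sigma_{u^1}(x,x')\ge\sigma(x)/(q(x)+\eps)^2$. Letting $\eps\to0$,
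\begin{equation}\label{eq:sig}
\int_{\{\delta>0\}}\frac{\sigma}{\delta^2}\dd H<\infty .
\end{equation}

\emph{Step 5: the sign of $\delta$ cannot change across skills.}
Impose Assumption \ref{as:nu}, and suppose that $\nu(S_+)=\nu(S_-)>0$. The measure $H$ now dominates a multiple of Lebesgue measure. By \eqref{eq:sig}, we can fix a $\theta$ for which $\sigma/\delta^2$ is Lebesgue integrable in $s$ over $\{\delta>0\}$. I suppress $\theta$ from now on.

The continuous function $\delta$ takes both signs. So it has an interior zero $s_0$ such that $\delta>0$ on an interval with endpoint $s_0$. Suppose that this interval lies to the right of $s_0$; the other case is the mirror image. For small $\lambda>0$, let $s_\lambda$ be the first point to the right of $s_0$ at which $\delta=\lambda$, and let $J=(s_0,s_\lambda)$. As $\lambda\to0$,
\[
|J|\to0,\qquad\int_J\sigma\dd s\le\lambda^2\int_J\frac{\sigma}{\delta^2}\dd s=o(\lambda^2).
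\]

Take $s\in J$ at which $u^0$ is differentiable, and a co-worker $x'=(t,\theta')$ who attains $\sigma(s)$. Define
\[
\psi^i(z)\equiv V\big(F(z,t),-D(F(z,t),u^i(x');x');z,\theta\big).
\]
By \eqref{eq:max}, $u^i\ge\psi^i$. Also $u^0(s)=\psi^0(s)$, so $(u^0)'(s)=(\psi^0)'(s)$. The definition of $\sigma$ gives $\psi^1(s)\ge u^1(s)-C\sigma(s)$. Moreover, $\sigma(s)=E_x(f)+E_{x'}(f)$ at $f=F(s,t)$, so $|\delta(x')|\le C(\lambda+\sigma(s))$. It follows that $|(\psi^1)'(s)-(\psi^0)'(s)|\le C(\lambda+\sigma(s))$.

For small $h>0$, expanding $\psi^1$ in the inequality $u^1(s-h)\ge\psi^1(s-h)$ gives
\[
u^1(s)-u^1(s-h)-h\,(u^0)'(s)\le C\big(\sigma(s)+h\lambda+h^2\big).
\]
Integrate this over $J$. Since $u^1$ is Lipschitz,
\[
\int_J\big[u^1(s)-u^1(s-h)\big]\dd s=\int_{s_\lambda-h}^{s_\lambda}u^1\dd s-\int_{s_0-h}^{s_0}u^1\dd s\ge h\big[u^1(s_\lambda)-u^1(s_0)\big]-Ch^2 .
\]
As $\delta(s_\lambda)-\delta(s_0)=\lambda$, we obtain, for a fixed constant $C_0$,
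\[
h\lambda\le C_0\Big(\int_J\sigma\dd s+h\lambda|J|+h^2\Big).
\]
With $h=\lambda/(2C_0)$, this reads $\lambda^2/(4C_0)\le o(\lambda^2)$, a contradiction. Hence $u^0=u^1$. The rest of (ii) follows from Lemma \ref{lm:offer}(iv) and the last claim of Theorem \ref{th:sort}.\qed

\paragraph{Two Facts Used in the Examples}
First, for any smooth $\alpha(f;x)$ and $\beta(s,f)$ with $\alpha_\theta<0$, there is an admissible smooth utility with $M=\alpha+\beta d$. It is
\[
V=L(s,f)\,d+\int_{\underline f}^fL(s,y)\,\alpha(y;x)\dd y,\qquad L(s,f)\equiv\exp\int_{\underline f}^f\beta(s,y)\dd y .
\]
Second, suppose that $m$ is continuous and $\sum_im_{s_i}(F(\bs))=0$ for all $\bs$. By the sufficiency argument in Theorem \ref{th:sort}, a sorting is an equilibrium sorting if almost every worker's team output maximises $V(f,m_s(f);x)$. The derivative of this objective has the sign of $M+m_s'$.

\paragraph{Proof of Theorem \ref{th:teams}}
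I use the following theorem of Puccetti, Wang and Wang (2012). \emph{If a distribution has a concave density on a bounded interval, then for every $n\ge3$ there are $n$ random variables with that distribution whose sum is constant.} Permuting them at random makes their joint law symmetric.

Put $a=1-\theta$. For $(s,f)\in[0,1]^2$, let $v=2f-s$, and let $P$ be the parallelogram $\{0\le v\le1\}$. Its section $P_f$ at output $f$ is an interval centred at $s=f$. Define
\[
A^0(s,f)\equiv v+\tfrac14(2s-1)(v^2-v),\qquad\text{so that}\qquad\partial_fA^0=2+\tfrac12(2f-1)^2-2(s-f)^2\ge\tfrac12 .
\]

\emph{Step 1: a perturbation.} There is a smooth function $R$ on $[0,1]^2$ such that
\begin{enumerate}
\item[(R1)] $R=0$ on the lines $v=0$ and $v=1$;
\item[(R2)] $R=v$ for $f$ near $0$, and $R=1-v$ for $f$ near $1$;
\item[(R3)] $\kappa(f)\equiv R(f,f)>0$ for $0<f<1$;
\item[(R4)] $\int_{P_f}(s-f)\,\partial_fR\dd s=0$ for all $f$.
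\end{enumerate}
To construct it, take a smooth $\chi\ge0$ that equals $1$ on $[0,1/8]$ and $0$ on $[1/4,1]$. Take a smooth $\zeta\geq0$ with compact support in the interior of $P$ such that $\zeta(f,f)>0$ on $[1/8,7/8]$. Then
\[
R_0\equiv\chi(f)\,v+\chi(1-f)(1-v)+\zeta(s,f)
\]
satisfies (R1)--(R3). The function $\omega(f)\equiv\int_{P_f}(s-f)\partial_fR_0\dd s$ is smooth, because $R_0=\zeta$ near $f=1/2$, the only place where the ends of $P_f$ have a kink. By (R2) and the symmetry of $P_f$, it vanishes near $0$ and $1$.

Let $b$ be smooth and even, with $b(0)=0$ and $\int b=1$. Choose its support so close to zero that $\omega(f)b(s-f)$ is supported in the interior of $P$. Then
\[
\int(s-f)\,\partial_f\big[\omega(f)b(s-f)\big]\dd s=\omega'(f)\int zb(z)\dd z-\omega(f)\int zb'(z)\dd z=\omega(f).
\]
So $R\equiv R_0-\omega(f)b(s-f)$ satisfies (R1)--(R4).

\emph{Step 2: preferences.} Define
\[
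\beta(s,f)\equiv-\frac1{\kappa(f)}\left[\frac{R(s,f)-\kappa(f)}{s-f}+\kappa'(f)\right].
\]
The bracket is smooth, and by (R2) it is identically zero for $f$ near $0$ and $1$. By (R3), $\beta$ is therefore smooth on $[0,1]^2$. Choose the utility function with
\[
M=2+a-A^0(s,f)+\beta(s,f)\big(d-2(s-f)\big).
\]

\emph{Step 3: equilibria.} For $\eps$ near zero, let
\[
m^\eps_s(f)\equiv\big(2+\eps\kappa(f)\big)(s-f),\qquad A^\eps\equiv A^0+\eps R .
\]
Output equals mean skill, so these premia sum to zero in every team. Substitution gives
\[
M(f,m^\eps_s(f);x)+(m^\eps_s)'(f)=a-A^\eps(s,f).
\]
For small $|\eps|$, the function $\partial_fA^\eps$ is positive and concave in $s$. By (R1), $A^\eps$ equals $0$ on $v=0$ and $1$ on $v=1$. Each worker therefore chooses the output at which $A^\eps(s,f)=a$, and the resulting density of $(s,f)$ is $\partial_fA^\eps$ on $P$.

Conditional on $f$, skill thus has a concave density. Its mean is $f$, by (R4) and the symmetry of $\partial_fA^0$ about $s=f$. For $n\ge3$, the cited theorem gives a symmetric law of $\bs$ that has these conditional marginals and satisfies $F(\bs)=f$ almost surely. The set of such laws is compact and has a closed graph in $f\in(0,1)$, so one can be selected measurably.

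Draw $f$, then draw $\bs$ from the selected law, and set $a_i=A^\eps(s_i,f)$. This is a sorting in which almost every worker obtains her chosen output, so it is an equilibrium sorting. By (R3), different values of $\eps$ lead to different outputs on an open set of types.\qed

\paragraph{Proof of Proposition \ref{pr:spiral}}
Write types as $(s,a)\in[1,9]^2$, with $a=9-\theta$. Let $\hat x$ be $x$ with its coordinates swapped. Let $\mathbb B$ be the open unit disc centred at $(3,7)$, and let $\hat{\mathbb B}$ be its mirror image.

\emph{Step 1: a flow with an invariant density.}
Use polar coordinates $(r,\varphi)$ on $\mathbb B$, and put $\ell=-\ln r$, $k=1/\ell$ and $z=\varphi-k$. Let $\Xi$ be smooth and non-decreasing, with $\Xi(z+2\pi)=\Xi(z)+2\pi$ and with $\Xi'$ supported in $[0,1]+2\pi\mathbb Z$. Let $\omega$ be smooth and $2\pi$-periodic, with $\omega'=1$ on $[0,1]$. On the punctured disc, define the single-valued functions
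\[
\Psi\equiv k-\ell^3/3+\omega(z),\qquad e\equiv\exp\big(\Xi(z)-\varphi\big)=\exp\big(-k+\Xi(z)-z\big).
\]
The function $\Psi$ tends to $-\infty$ at the centre and to $+\infty$ at the boundary. Modify $e$ inside $\{\Psi<-1\}$ so that it is smooth and positive at the centre.

Let $J$ be the rotation by a right angle for which $J\nabla\varphi=\nabla\ell$ and $J\nabla\ell=-\nabla\varphi$. Where $\Xi'(z)\neq0$, we have $\nabla\Psi=\nabla\varphi-\ell^2\nabla\ell$, and hence $k^2J\nabla\Psi=\nabla z$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
\[
\lambda\equiv e\cdot\big(k^2\Xi'(z)+e\big),\qquad W\equiv\chi(\Psi)\,\lambda\,J\nabla\Psi .
\]
Then
\begin{equation}\label{eq:W}
W=\nabla e+e\nabla\varphi+e^2J\nabla\Psi\qquad\text{near }\partial\mathbb B .
\end{equation}
Both $e$ and $W$ extend smoothly by zero outside $\mathbb B$.

Let $\rho\equiv\exp(-3\Psi)/\lambda$ on $\{\Psi\ge-1\}$, extended continuously and positively to the rest of $\mathbb B$. The field $\rho W$ is a function of $\Psi$ times $J\nabla\Psi$, so it has zero divergence. Hence the flow $T_\tau$ of $W$ preserves the density $\rho$. Since $\lambda\ge e^2$, we have $\rho=O(\exp(-k))$ at $\partial\mathbb B$.

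Let the density of $H$ be proportional to $\rho(x)$ on $\mathbb B$, to $\rho(\hat x)$ on $\hat{\mathbb B}$, and to the distance from the two discs elsewhere. It has all the stated properties.

\emph{Step 2: the displacement.}
Fix a small $\eps>0$, and put $T=T_\eps\ne\id$ and $\Phi(x)=(x_1,(Tx)_2)$. The map $\Phi$ is a diffeomorphism that equals the identity outside $\mathbb B$. The field $Y\equiv(T-\id)\circ\Phi^{-1}$ is small in $C^1$, vanishes outside $\mathbb B$, and satisfies
\begin{equation}\label{eq:TY}
T\big(s,\,t-Y_2(s,t)\big)=\big(s+Y_1(s,t),\,t\big).
\end{equation}
I claim that $Y=\eps(\nabla e+e\,b)$ for a vector field $b$ that is smooth on the whole plane.

Let $\cO_j$ be the class of smooth maps on $\mathbb B$ such that the map and each of its derivatives is $O(k^N\exp(-jk))$ at $\partial\mathbb B$, for some $N$ depending on the derivative. Then $e,W\in\cO_1$, $1/e\in\cO_{-1}$, and $\cO_i\cO_j\subset\cO_{i+j}$. Each class is preserved under composition with self-maps of $\mathbb B$ that have bounded derivatives of each order and change $k$ by a bounded amount. The maps $T_\tau$, $0\le\tau\le\eps$, satisfy these conditions uniformly, because $W\cdot\nabla k$ is bounded. Hence
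\[
T-\id-\eps W=\int_0^\eps(\eps-\tau)\,(\nabla W\,W)\circ T_\tau\dd\tau\in\cO_2 .
\]
In particular, $T-\id$ and $\Phi-\id$ lie in $\cO_1$. A displacement in $\cO_1$ changes $k$ by $o(1)$ at the boundary, since $|\nabla k|=O(k^2)$ there. So $\Phi^{-1}-\id=-(\Phi-\id)\circ\Phi^{-1}\in\cO_1$, and
\[
Y-(T-\id)=\int_0^1\big[\nabla(T-\id)\big]\circ\big(\id+\tau(\Phi^{-1}-\id)\big)\dd\tau\cdot(\Phi^{-1}-\id)\in\cO_2 .
\]
Thus $Y-\eps W\in\cO_2$. By \eqref{eq:W}, the field $b\equiv(Y-\eps\nabla e)/(\eps e)$ differs from $\nabla\varphi$ near $\partial\mathbb B$ by an element of $\cO_1$. It therefore extends smoothly by $\nabla\varphi$ outside $\mathbb B$, which proves the claim.

\emph{Step 3: two equilibria.}
Write $t=f-s$ for the co-worker's skill, and consider the antisymmetric premia
\[
p^0(s,t)\equiv\tfrac12(s^2-t^2),\qquad p^1(s,t)\equiv p^0(s,t)+\eps\big[e(s,t)-e(t,s)\big].
\]
The two discs have disjoint closures. So there is a smooth $\beta$ on the plane with $\beta(s,t)=b_2(s,t)$ and $\beta(t,s)=b_1(s,t)$ for $(s,t)\in\mathbb B$. Choose the utility function with
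\[
M=a+\beta(s,t)\big(d-p^0(s,t)\big).
\]
Under $p^0$, we have $M+\partial_tp^0=a-t$. Type $(s,a)$ chooses $t=a$, so $\mu^0(x)=\hat x$ is an equilibrium sorting.

Under $p^1$, we have $M+\partial_tp^1=a-A(s,t)$. Here $A(s,t)=t$ outside the discs, and
\[
A(s,t)=t-Y_2(s,t),\qquad A(t,s)=s+Y_1(s,t)\qquad\text{for }(s,t)\in\mathbb B .
\]
Since $Y$ is small in $C^1$, $A$ increases strictly in its second argument. Type $(s,a)$ therefore chooses the $t$ with $A(s,t)=a$. By \eqref{eq:TY}, each $x\in\mathbb B$ and the type $\widehat{Tx}$ choose each other's skill.

Let $\mu^1(x)$ equal $\widehat{Tx}$ on $\mathbb B$, $T^{-1}\hat x$ on $\hat{\mathbb B}$, and $\hat x$ elsewhere. This involution preserves $H$, so it is an equilibrium sorting. It differs from $\mu^0$ on an open set.\qed

\paragraph{Proof of Proposition \ref{pr:rank}}
Let $(t,v')$ be the co-worker's traits. By Theorem \ref{th:tu}(i), equilibrium sortings are those that maximise $E[K(s)A(v')]$. If $(s,v)$ is exchangeable, then $(s,v)\mapsto(v,s)$ is a sorting. It makes $s$ and $v'$ comonotone, and so is optimal for all $K$ and $A$. This direction is Gola's.

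Conversely, let $\pi$ be optimal for all $K$ and $A$. By bounded convergence, it maximises $\Pr(s>p,\ v'>q)$ for all $p,q\in(0,1)$. Consider the sorting that pairs as many workers as possible from $\{s>p,\ v\le q\}$ with workers from $\{s\le p,\ v>q\}$, and pairs everyone else with her own type. It attains the upper bound $\min\{1-p,1-q\}$. So $\pi$ attains this bound for all $p$ and $q$, which forces $v'=s$ almost surely. By symmetry, $t=v$. Hence $(s,v)$ has the law of $(s,t)$, which is exchangeable.\qed

\section*{References}
\begin{description}\small\setlength{\itemsep}{0pt}
\item[] Boerma, J., A. Tsyvinski and A. Zimin (2021): ``Sorting with Teams,'' arXiv:2109.02730.
\item[] Carmona, G. and K. Laohakunakorn (2024): ``Stable Matching in Large Markets with Occupational Choice,'' \emph{Theoretical Economics}, 19.
\item[] Chiappori, P.-A., R. McCann and L. Nesheim (2010): ``Hedonic Price Equilibria, Stable Matching, and Optimal Transport: Equivalence, Topology, and Uniqueness,'' \emph{Economic Theory}, 42.
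\item[] Demange, G. and D. Gale (1985): ``The Strategy Structure of Two-Sided Matching Markets,'' \emph{Econometrica}, 53.
\item[] Fershtman, C., H. Hvide and Y. Weiss (2006): ``Cultural Diversity, Status Concerns and the Organization of Work,'' \emph{Research in Labor Economics}, 24.
\item[] Frank, R. (1984): ``Are Workers Paid Their Marginal Products?'' \emph{American Economic Review}, 74.
\item[] Ghoussoub, N. and A. Moameni (2014): ``Symmetric Monge--Kantorovich Problems and Polar Decompositions of Vector Fields,'' \emph{Geometric and Functional Analysis}, 24.
\item[] Gola, P. (2024): ``The Pond Dilemma with Heterogeneous Relative Concerns,'' arXiv:2410.12566.
\item[] Gola, P. (2025): ``The Pond Dilemma with Heterogeneous Relative Concerns,'' \emph{Journal of Public Economics}, article 105475.
\item[] Greinecker, M. and K. Vocke (2026): ``Many-to-Many Stable Matching in Large Economies,'' arXiv:2604.26902.
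\item[] Kaneko, M. and M. Wooders (1986): ``The Core of a Game with a Continuum of Players and Finite Coalitions: The Model and Some Results,'' \emph{Mathematical Social Sciences}, 12.
\item[] Kolotilin, A. and A. Wolitzky (2026): ``Competitive Many-to-One Matching: Sorting vs.\ Equality,'' arXiv:2605.30879.
\item[] Langtry, A. (2023): ``Keeping Up with `The Joneses': Reference-Dependent Choice with Social Comparisons,'' \emph{American Economic Journal: Microeconomics}, 15.
\item[] Levin, V. (1999): ``Abstract Cyclical Monotonicity and Monge Solutions for the General Monge--Kantorovich Problem,'' \emph{Set-Valued Analysis}, 7.
\item[] McCann, R. (1995): ``Existence and Uniqueness of Monotone Measure-Preserving Maps,'' \emph{Duke Mathematical Journal}, 80.
\item[] Moser, J. (1961): ``On Harnack's Theorem for Elliptic Differential Equations,'' \emph{Communications on Pure and Applied Mathematics}, 14.
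\item[] N\"oldeke, G. and L. Samuelson (2018): ``The Implementation Duality,'' \emph{Econometrica}, 86.
\item[] Puccetti, G., B. Wang and R. Wang (2012): ``Advances in Complete Mixability,'' \emph{Journal of Applied Probability}, 49.
\item[] Rankin, C. (2020): ``Distinct Solutions to Generated Jacobian Equations Cannot Intersect,'' arXiv:2002.04178.
\item[] Rosen, S. (1974): ``Hedonic Prices and Implicit Markets: Product Differentiation in Pure Competition,'' \emph{Journal of Political Economy}, 82.
\item[] R\"uschendorf, L. (1996): ``On $c$-Optimal Random Variables,'' \emph{Statistics and Probability Letters}, 27.
\end{description}

\end{document}
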